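\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\d{{\mathrm d}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\re}{{\mathrm{e}}}
\newcommand*{\ri}{{\mathrm{i}}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence and sharp accuracy of optimal balance]%
{Convergence and sharp accuracy of optimal balance by backward-forward nudging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34E13; Secondary 34B15, 37M21}

\begin{document}

\begin{abstract}
Optimal balance finds a nearly balanced state of a fast-slow system by
switching on the nonlinearity over a ramp time $T$. The resulting
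boundary value problem is commonly solved by backward-forward nudging.
For a finite dimensional model and small $T$, the iterates were known
to approach the slow manifold up to a residual
$O(\exp(-c\eps^{-1/3}))$. We prove that they converge to the locally
unique solution of the boundary value problem, gaining a factor
$O(\eps)$ per cycle for any fixed $T$. This holds for semilinear
systems on a Hilbert space whose fast part is skew-adjoint with a
spectral gap. For analytic systems, we also determine the accuracy of
the limit. It is governed by the Fourier transform of the ramp
function. For the usual exponential ramp, the error is at most
$\exp(-(\sqrt2-o(1))\sqrt{T/\eps})$, and the constant $\sqrt2$ is
sharp. For ramps adapted to $\eps$, the best rate over the class is
$\exp(-cT/(\eps\log(1/\eps)))$, up to the value of $c$. Thus, a ramp
time of order $\log(1/\eps)$ is necessary and sufficient to reach the
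accuracy $\exp(-c/\eps)$ of normal form theory.
\end{abstract}

\maketitle

\section{Introduction}

A system with fast linear oscillations and a slow nonlinearity
typically has a slow manifold which is invariant only up to a small
error \cite{MacKay}. Optimal balance locates a point on such a
manifold without using its asymptotic expansion. One multiplies the
nonlinearity by a ramp function which rises from $0$ to $1$, and looks
for a trajectory that starts without fast motion and ends over a
prescribed basepoint. In practice, this trajectory is sought by
integrating back and forth and resetting the relevant boundary
condition at either end. The method and this iteration go back to
Vi\'udez and Dritschel \cite{VD}. Cotter \cite{Cotter} related it to
adiabatic invariance, and it is now used for flow decomposition in
geophysical models \cite{MO,RCE}.

The closest earlier results concern a finite dimensional model with
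scale separation $\eps$. Gottwald, Mohamad, and Oliver \cite{GMO}
assumed that the boundary value problem has a solution. They bounded
its distance from the slow manifold by $O(\exp(-c\eps^{-1/3}))$ for
analytic potentials and ramps of Gevrey class~$2$. Their computations
suggested that the exponent $\frac13$ is not sharp and that the
exponent $1$ is out of reach. Masur, Mohamad, and Oliver
\cite[Theorems~6 and~7]{MMO} then studied the nudging iteration. For
sufficiently short ramp times, they proved that the limit superior of
the error obeys a bound of the same form. They left convergence and
well-posedness open, and argued that such ``quasi-convergence'' is
probably all that can be expected. They also conjectured that their
analysis extends to more general systems with a skew fast part.

In this paper, we show that the iteration does converge and that the
boundary value problem is locally well posed. The contraction factor
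is at most $C\re^{CT}\eps$, so the ramp time $T$ may be any fixed
number, or even a small multiple of $\log(1/\eps)$. No order condition
on the ramp is needed. The result holds in any dimension, finite or
not, and without Hamiltonian structure.

We then determine how well balanced the limit is. For a fixed ramp
$\rho$, we prove that every analytic system inherits the exponential
rate at which $\widehat{\rho'}$ decays, including the constant in the
exponent. For Gevrey class $\sigma>1$, this gives the exponent
$1/\sigma$, where \cite{GMO,MMO} obtain $1/(\sigma+1)$ for
$\sigma\ge2$ at best. It also gives an integral criterion for the rates
that a fixed ramp can attain. Finally, we let the ramp depend on $\eps$
and prove upper and lower bounds of the form
$\exp(-cT/(\eps\log(1/\eps)))$.

Several ingredients are borrowed. Exponential estimates for analytic
fast-slow systems go back to Neishtadt \cite{Neishtadt}; see
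\cite{CR,KW} for slow manifolds. In \emph{linear} adiabatic theory,
Gevrey estimates are due to Nenciu \cite{Nenciu}, precise exponential
rates were studied by Martinez \cite{Martinez}, and Denjoy--Carleman
schedules appear in \cite{SL}. We use almost analytic extensions by
truncated Taylor series, as in \cite{Jung}, the Lyapunov--Perron
method, and a classical construction of cutoff functions
\cite[Theorem~1.3.5]{Hormander}. Imaginary time has been used to study
attracting slow manifolds in \cite{DL}. Here, it turns the elliptic
problem into a hyperbolic one, and the drift off the slow manifold is
read off from a Cauchy--Riemann defect.

Sections~\ref{s.model} and~\ref{s.ob} set up the class of systems and
the boundary value problem. Section~\ref{s.estimates} constructs the
slow manifold and proves the basic remainder estimate. Convergence is
proved in Section~\ref{s.nudging}, Theorem~\ref{t.conv}. The accuracy
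results are Theorems~\ref{t.fixed}, \ref{t.upper}, and~\ref{t.lower}
in Section~\ref{s.error}. We close with a discussion of what is not
covered. An appendix compares our slow manifold with the asymptotic
series used in \cite{GMO,MMO}.

\section{The model}
\label{s.model}

The model of \cite{GMO,MMO} is
\begin{equation}\label{e.toy}
  \dot q=p\,,\qquad \eps\,\dot p=Jp-\nabla V(q)\,,
\end{equation}
where $q,p\in\R^{2d}$ and $J$ is the standard symplectic matrix. Its
approximate slow manifolds are the graphs $p=G_n(q)$, where
\begin{equation}\label{e.Gn}
  G_n=\sum_{k=0}^n\eps^kg_k\,,\qquad g_0=-J\nabla V\,,\qquad
  g_k=-J\sum_{i+j=k-1}Dg_i\,g_j\,.
\end{equation}

We work, more generally, with mild solutions of
\begin{equation}\label{e.sys}
  \dot z=\eps^{-1}Lz+N(z)
\end{equation}
on a Hilbert space $\cH$. The operator $L$ is skew-adjoint and may be
unbounded. Let $P$ be the orthogonal projector onto $\ker L$ and
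$Q=I-P$. We assume that $L$ is invertible on $Q\cH$, with inverse of
norm at most $1$. We write $x=Pz$ and $y=Qz$. The basepoint coordinate
is $\Pi z$, where $\Pi$ is any bounded projector with range $\ker L$.
Note that
\begin{equation}\label{e.Pi}
  I-\Pi=(I-\Pi)\,Q\,.
\end{equation}

The model \eqref{e.toy} takes this form in the variables
$x=q+\eps Jp$ and $y=\eps p$, with
\begin{gather*}
  L(x,y)=(0,Jy)\,,\qquad \Pi(x,y)=(x-Jy,0)=(q,0)\,,\\
  N(x,y)=-\bigl(J\nabla V(x-Jy),\,\nabla V(x-Jy)\bigr)\,.
\end{gather*}
None of these depends on $\eps$.

Fix a basepoint $z^*\in\ker L$ and a time $T>0$. Our hypotheses are
the following.
\begin{itemize}
\item[(H1)] The solution to $\dot X=PN(X)$, $X(0)=z^*$, exists on
$[-T,0]$. There are $K\ge1$ and $r\in(0,1]$ such that, on each ball
$B(X(t),r)$, the map $N$ is $C^1$ and $\|N\|$, $\|DN\|$, and the
Lipschitz constant of $DN$ are at most $K$.
\item[(H2)] The space $\cH$ is complex and $N$ is holomorphic on these
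balls.
\end{itemize}
Real analytic systems are covered by complexification. Hypothesis (H2)
is not needed for convergence. For \eqref{e.toy} with $V\in C^3$, (H1)
only asks that the solution to $\dot q=-J\nabla V(q)$ through $q^*$
exists backward for time $T$. This flow preserves $V$. Hence, if the
level set of $V$ through $q^*$ is compact, then $K$ and $r$ can be
chosen independent of $T$.

\section{Optimal balance}
\label{s.ob}

A \emph{ramp} is an absolutely continuous function
$\rho\colon\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$. With this convention, the order conditions of
\cite{GMO,MMO} become smoothness conditions on $\R$. Setting
$\rho_T(t)=\rho(t/T)$, the optimal balance problem reads
\begin{subequations}\label{e.bvp}
\begin{gather}
  \dot z=\eps^{-1}Lz+\rho_T(t)\,N(z)\,,\label{e.ramped}\\
  Qz(0)=0\,,\qquad \Pi z(T)=z^*\,.
\end{gather}
\end{subequations}
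For \eqref{e.toy}, the boundary conditions are $p(0)=0$ and
$q(T)=q^*$. The limit trajectory
\[
  \bar x(t)=X\Bigl(-\int_t^T\rho_T\Bigr)
\]
satisfies $\dot{\bar x}=\rho_T\,PN(\bar x)$ and $\bar x(T)=z^*$. We
call a solution to \eqref{e.ramped} \emph{admissible} if
$\|z(t)-\bar x(t)\|<r/4$ on $[0,T]$.

A linear potential shows what accuracy to expect. Let
$\nabla V\equiv v$ in \eqref{e.toy}, so that $G_n=-Jv$ for all $n$.
One integration by parts gives
\[
  p(T)=-\frac1\eps\int_0^T\re^{(T-t)J/\eps}\rho_T(t)\,v\,\d t
  =-Jv+J\int_0^T\re^{(T-t)J/\eps}\dot\rho_T(t)\,v\,\d t\,.
\]
Writing $\widehat f(\lambda)=\int\re^{-\ri\lambda\theta}f(\theta)\,\d\theta$,
we conclude that
\begin{equation}\label{e.linear}
  \|p(T)-G_n(q^*)\|=\bigl|\widehat{\rho'}(T/\eps)\bigr|\,\|v\|\,.
\end{equation}

\section{Remainder estimates}
\label{s.estimates}

In this section, we assume (H1) and (H2), and constants depend only on
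$K$ and $r$. Write $L=\ri A$, and let $Q_+$ and $Q_-$ be the spectral
projectors of $A$ for $[1,\infty)$ and $(-\infty,-1]$, so that
$Q=Q_++Q_-$. Along imaginary time $t+\ri s$, the linear equation
becomes $\partial_sz=-\eps^{-1}Az$, which has an exponential
dichotomy. For $f\in C([-h,h],\cH)$, set
\begin{align*}
  (\cK f)(s)=\int_0^sPf(s')\,\d s'
  &+\int_{-h}^s\re^{-(s-s')A/\eps}Q_+f(s')\,\d s'\\
  &-\int_s^h\re^{-(s-s')A/\eps}Q_-f(s')\,\d s'\,.
\end{align*}
Both exponential kernels have norm at most $\re^{-|s-s'|/\eps}$. In the
supremum norm, therefore, $\|\cK\|\le5h$ and $\|Q\cK\|\le2\eps$.

\begin{lemma}\label{l.dich}
Let $L$ be bounded, $0<12b\eps\le1$, and $\mu=\eps^{-1}-6b$. Suppose
that $u'=-\eps^{-1}Au+W(s)u+f(s)$ on $[-h,h]$, where $W$ and $f$ are
continuous and $\|W\|\le b$. Then
\[
  \tfrac12\|u(0)\|\le\|Pu(0)\|
  +\re^{-\mu h}\bigl(\|Q_+u(-h)\|+\|Q_-u(h)\|\bigr)
  +\int_{-h}^h\re^{-\mu|s|}\|f(s)\|\,\d s\,.
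\]
\end{lemma}

\begin{proof}
Denote the three terms on the right by $\alpha$, $\beta$, and
$|f|_\mu$. By variation of constants,
\begin{equation}\label{e.voc}
  u=Pu(0)+\re^{-(s+h)A/\eps}Q_+u(-h)+\re^{(h-s)A/\eps}Q_-u(h)
  +\cK(Wu+f)\,.
\end{equation}
We have $\mu\ge6b$ and
$\re^{-\mu|s|}\le\re^{-\mu|s'|}\re^{\mu|s-s'|}$. Fubini's theorem then
gives $|\cK f|_\mu\le(\frac1\mu+\frac2{6b})|f|_\mu\le\frac1{2b}|f|_\mu$.
Estimating the other terms of \eqref{e.voc} in the same way,
\[
  |u|_\mu\le\frac{\alpha}{3b}+\frac{\beta}{6b}
  +\frac12\,|u|_\mu+\frac1{2b}\,|f|_\mu\,,
\]
so that $b|u|_\mu\le\alpha+\beta+|f|_\mu$. At $s=0$, \eqref{e.voc}
yields $\|u(0)\|\le\alpha+\beta+b|u|_\mu+|f|_\mu$. The claim follows.
\end{proof}

From now on, let
\[
  h_0=\frac r{40K}\,,\qquad 24K\eps\le1\,,\qquad \mu=\eps^{-1}-12K\,.
\]
Then $\re^{-\mu h}\le2\re^{-h/\eps}$ for $h\le h_0$. Take
$0<h\le h_0$, a point $x\in\ker L$ at distance less than $r/4$ from
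the orbit of $X$, and $a\in C([-h,h],\C)$ with $|a|\le2$. The right
hand side of
\begin{equation}\label{e.zeta}
  \zeta=x+\cK\bigl(\ri\,a\,N(\zeta)\bigr)
\end{equation}
maps the set $\{\sup\|\zeta-x\|\le r/4\}$ into itself, with Lipschitz
constant at most $10Kh\le\frac14$. We denote its fixed point by
$\zeta[x,a,h]$. By the implicit function theorem, it is $C^1$ in
$(x,a)$. It solves
\begin{equation}\label{e.imag}
  \zeta'=\ri\,\bigl(\eps^{-1}L\zeta+a\,N(\zeta)\bigr)\,,\qquad
  P\zeta(0)=x\,,\qquad Q_\pm\zeta(\mp h)=0\,.
\end{equation}
Our slow manifold is the graph of
\begin{equation}\label{e.G}
  G(x)=Q\,\zeta[x,1,h_0](0)\,,
\end{equation}
which depends on neither $\rho$ nor $\Pi$.

In the next two proofs, we may assume that $L$ is bounded. Indeed,
replacing $A$ by $\max(-j,\min(A,j))$ changes neither the projectors
nor the hypotheses. As $j\to\infty$, the exponentials above and the
groups $\re^{tL/\eps}$ converge strongly. By Gronwall's lemma and the
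uniform contraction principle, solutions with given initial data and
the functions $\zeta$ then converge uniformly. No constant below
depends on $\|L\|$.

\begin{proposition}\label{p.drift}
Let $h\le h_0$ and $a\in C^1([0,T]\times[-h,h],\C)$ with $|a|\le2$ and
$a(t,0)\in[0,1]$. Let $z$ solve $\dot z=\eps^{-1}Lz+a(t,0)N(z)$ on
$[0,T]$ and stay at distance less than $r/4$ from the orbit of $X$.
Then $w(t)=z(t)-\zeta[Pz(t),a(t,\cdot),h](0)$ satisfies
\[
  \|w(T)\|\le\re^{3KT}\Bigl(\|w(0)\|+8KT\re^{-\mu h}
  +2K\int_0^T\!\!\int_{-h}^h\re^{-\mu|s|}\,
  |(\partial_t+\ri\partial_s)a|\,\d s\,\d t\Bigr)\,.
\]
\end{proposition}

\begin{proof}
Put $Z(t,s)=\zeta[Pz(t),a(t,\cdot),h](s)$ and consider its
Cauchy--Riemann defect
\[
  u=(\partial_t+\ri\partial_s)Z=\partial_tZ-\eps^{-1}LZ-a\,N(Z)\,.
\]
We apply $\partial_t+\ri\partial_s$ to the differential equation in
\eqref{e.imag}. Since $DN$ is complex linear,
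\[
  \partial_su=-\eps^{-1}Au+\ri\,a\,DN(Z)\,u
  +\ri\,\bigl((\partial_t+\ri\partial_s)a\bigr)N(Z)\,.
\]
The boundary conditions in \eqref{e.imag} hold for all $t$.
Consequently, $Q_\pm u=-a\,Q_\pm N(Z)$ at $s=\mp h$, and
$Pu=a\,P(N(z)-N(Z))$ at $s=0$. Lemma~\ref{l.dich} with $b=2K$ gives
\[
  \|u(t,0)\|\le2K\|w(t)\|+8K\re^{-\mu h}
  +2K\int_{-h}^h\re^{-\mu|s|}\,|(\partial_t+\ri\partial_s)a|\,\d s\,.
\]
On the other hand,
\[
  \dot w=\eps^{-1}Lw+a(t,0)\bigl(N(z)-N(Z(t,0))\bigr)-u(t,0)\,.
\]
As $L$ is skew, Gronwall's lemma completes the proof.
\end{proof}

The case $a\equiv1$, $h=h_0$ shows that the graph of $G$ is invariant
under \eqref{e.sys} up to $O(\re^{-h_0/\eps})$ on bounded time
intervals. We define the \emph{balance error} of an admissible
solution to \eqref{e.bvp} as
\[
  \cE=\|Qz(T)-G(Pz(T))\|\,.
\]
For the model \eqref{e.toy}, Lemma~\ref{l.series} in the appendix
provides a truncation order $n_\eps$, comparable to $1/\eps$, such
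that
\begin{equation}\label{e.transfer}
  \|p(T)-G_{n_\eps}(q^*)\|\le C\,\bigl(\cE/\eps+\re^{-c/\eps}\bigr)\,.
\end{equation}

\begin{corollary}\label{c.main}
Suppose that $\rho\in C^{\ell+1}(\R)$, $0<h\le h_0$, and
\begin{equation}\label{e.strip}
  \sum_{k=0}^\ell\frac{\|\rho^{(k)}\|_\infty}{k!}
  \Bigl(\frac hT\Bigr)^k\le2\,.
\end{equation}
Then, with $C$ independent of $\rho$, $\ell$, $h$, $T$, and $\eps$,
\begin{equation}\label{e.master}
  \cE\le C\re^{CT}\Bigl(\re^{-h/\eps}
  +(\mu T)^{-\ell}\,\|\rho^{(\ell+1)}\|_{L^1}\Bigr)\,.
\end{equation}
\end{corollary}

\begin{proof}
We use Proposition~\ref{p.drift} with
\[
  a(t,s)=\sum_{k=0}^\ell\frac{\rho^{(k)}(t/T)}{k!}
  \Bigl(\frac{\ri s}T\Bigr)^k\,,\qquad
  (\partial_t+\ri\partial_s)a
  =\frac{\rho^{(\ell+1)}(t/T)}{T\,\ell!}\Bigl(\frac{\ri s}T\Bigr)^\ell\,.
\]
The double integral is at most
$2\mu^{-1}(\mu T)^{-\ell}\|\rho^{(\ell+1)}\|_{L^1}$. Since
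$a(0,\cdot)=0$, we have $w(0)=Qz(0)=0$. Since $a(T,\cdot)=1$, we have
$w(T)=z(T)-\zeta[x,1,h](0)$ with $x=Pz(T)$. Finally, apply
Lemma~\ref{l.dich} with $f=0$ to $\zeta[x,1,h]-\zeta[x,1,h_0]$ on
$[-h,h]$. It shows that this difference is at most $r\re^{-\mu h}$ at
$s=0$.
\end{proof}

\section{The nudging scheme}
\label{s.nudging}

Given $z_m$ with $\Pi z_m=z^*$, let $z_m^-$ and $z_m^+$ solve
\eqref{e.ramped} with
\[
  z_m^-(T)=z_m\,,\qquad z_m^+(0)=\Pi z_m^-(0)\,,
\]
and set
\[
  z_{m+1}=\Phi(z_m)=z^*+(I-\Pi)\,z_m^+(T)\,.
\]
For \eqref{e.toy}, this is exactly the scheme of \cite{MMO}. At $t=0$,
it keeps $q$ and sets $p$ to zero. At $t=T$, it keeps $p$ and resets
$q$ to $q^*$.

In this section, we assume only (H1). Constants depend on $K$, $r$,
$\|\Pi\|$, and an upper bound for $\|\rho'\|_{L^1}$.

\begin{lemma}\label{l.stab}
There is $\Gamma=C\re^{CT}\ge1$ such that the following hold for
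$t_0\in\{0,T\}$.
\begin{itemize}
\item[(a)] If $\eta=\Gamma\,(\|z(t_0)-\bar x(t_0)\|+\eps)<r/4$, then
the solution to \eqref{e.ramped} with this value at $t_0$ exists on
$[0,T]$, and $\sup\|z-\bar x\|\le\eta$.
\item[(b)] The difference $u=z_1-z_2$ of two admissible solutions
satisfies $\sup\|u\|\le\Gamma\,\|u(t_0)\|$.
\item[(c)] If $z$ is admissible and $Qz(0)=0$, then
$\sup\|Qz\|\le\Gamma\eps$.
\item[(d)] If, in \textup{(b)}, $Qz_2(0)=0$ and $Qu(t_0)=0$, then
$\sup\|Qu\|\le\Gamma\eps\,\|u(t_0)\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi\colon[0,T]\to Q\cH$ be absolutely continuous. Integration by
parts gives
\begin{equation}\label{e.ibp}
  \Bigl\|\int_{t_0}^t\re^{(t-t')L/\eps}\phi(t')\,\d t'\Bigr\|
  \le\eps\,\bigl(2\sup\|\phi\|+\|\dot\phi\|_{L^1}\bigr)\,.
\end{equation}
In each case below, we combine Duhamel's formula with Gronwall's lemma.
Claim (b) needs nothing more.

For (a), the function $v=z-\bar x$ solves
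\[
  \dot v=\eps^{-1}Lv+\rho_T\,(N(z)-N(\bar x))+\rho_T\,QN(\bar x)\,.
\]
By \eqref{e.ibp}, the last term contributes at most $C(1+T)\eps$. This
proves the bound as long as $\|v\|<r/4$, hence on all of $[0,T]$.

For (c), write
$\dot y=\eps^{-1}Ly+\rho_T\,Q(N(x+y)-N(x))+\rho_T\,QN(x)$. As
$\|\dot x\|\le K$, the last term again contributes at most
$C(1+T)\eps$.

For (d), let $D=\sup\|u\|$. Then $Qu$ solves
$\frac{\d}{\d t}Qu=\eps^{-1}LQu+\phi+\psi$, where
\begin{align*}
  \phi&=\rho_T\,Q\bigl(N(x_1)-N(x_2)\bigr)\,,\\
  \psi&=\rho_T\,Q\bigl(N(x_1+y_1)-N(x_1+y_2)\bigr)
   +\rho_T\,Q\int_0^1\bigl(DN(x_1+\theta y_2)-DN(x_2+\theta y_2)\bigr)
   y_2\,\d\theta\,.
\end{align*}
All arguments lie in $B(\bar x(t),r)$. We have $\|\dot x_2\|\le K$ and
$\|\dot x_1-\dot x_2\|\le KD$. Therefore, $\|\phi\|\le KD$ and
$\|\dot\phi\|\le(K|\dot\rho_T|+2K^2)D$, so $\phi$ contributes at most
$C(1+T)\eps D$. By (c), $\|\psi\|\le K\|Qu\|+C\re^{CT}\eps D$. Thus
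$\sup\|Qu\|\le C\re^{CT}\eps D$, and (b) finishes the proof.
\end{proof}

\begin{theorem}[Convergence]\label{t.conv}
Assume \textup{(H1)}. There is a constant $C_0\ge12K$ such that,
whenever
\begin{equation}\label{e.range}
  \theta\equiv C_0\,\re^{C_0T}\eps\le\tfrac12\,,
\end{equation}
the problem \eqref{e.bvp} has exactly one admissible solution $z$. If
$\Pi z_0=z^*$ and $\|z_0-z^*\|\le C_0^{-1}\re^{-C_0T}$, then the
nudging iterates are defined for all $m$, and
\begin{equation}\label{e.rate}
  \|z_m-z(T)\|\le\theta^m\,\|z_0-z(T)\|\,.
\end{equation}
If the bounds on $DN$ in \textup{(H1)} hold on all of $\cH$, then
\eqref{e.rate} holds for every $z_0$ with $\Pi z_0=z^*$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be as in Lemma~\ref{l.stab}, and set $\alpha=1+\|\Pi\|$
and $\delta=r/(32\alpha\Gamma^2)$. Choose $C_0$ such that
$C_0\re^{C_0T}\ge\alpha\Gamma/\delta$ for all $T$. Then
\eqref{e.range} implies $\alpha\Gamma\eps\le\delta$ and
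$\alpha^2\Gamma^2\eps\le\theta$. Let $\mathcal B$ be the set of points
with basepoint $z^*$ and at distance at most $\delta$ from $z^*$. It
contains $z_0$.

Step 1: $\Phi$ maps $\mathcal B$ into itself. By (a), the backward
solution from a point of $\mathcal B$ stays within $2\Gamma\delta$ of
$\bar x$. As $\Pi\bar x=\bar x$, the forward solution starts within
$2\alpha\Gamma\delta$ of $\bar x(0)$. It then stays within
$3\alpha\Gamma^2\delta<r/4$ of $\bar x$. So both are admissible. By
\eqref{e.Pi} and (c), the next iterate lies within
$\alpha\Gamma\eps\le\delta$ of $z^*$.

Step 2: $\Phi$ is a contraction. Take two points of $\mathcal B$ at
distance $D$. By (b), their forward solutions start at most
$\alpha\Gamma D$ apart, and both start in $\ker L$. By \eqref{e.Pi}
and (d), their images under $\Phi$ are at most
$\alpha^2\Gamma^2\eps D\le\theta D$ apart. Hence, $\Phi$ has a unique
fixed point $z_\infty\in\mathcal B$, which attracts at rate $\theta$.

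Step 3: The fixed point solves \eqref{e.bvp}. Let $z^\pm$ be the two
solutions belonging to $z_\infty$, and let $u=z^--z^+$. Then
$\Pi u(0)=0$ and $u(T)=z^*-\Pi z^+(T)\in\ker L$. Using \eqref{e.Pi},
then (d) with $t_0=T$, and then (b),
\[
  \|u(0)\|\le\alpha\,\|Qu(0)\|\le\alpha\Gamma\eps\,\|u(T)\|
  \le\alpha\Gamma^2\eps\,\|u(0)\|\le\tfrac12\,\|u(0)\|\,.
\]
So $z^-=z^+$, and this solution satisfies both boundary conditions.

Step 4: Uniqueness. Let $u$ be the difference of two admissible
solutions that start in $\ker L$. By (d) and (b),
$\|(I-\Pi)u(T)\|\le\alpha\Gamma^2\eps\,\|u(T)\|$. Therefore
\begin{equation}\label{e.wp}
  \|u(T)\|\le2\,\|\Pi u(T)\|\,,
\end{equation}
which proves uniqueness.

If the bounds on $DN$ are global, the proofs of (b) and (d) do not
require $z_1$ to be admissible. Step~2 then applies to the pair formed
by $z_\infty$ and any point with basepoint $z^*$.
\end{proof}

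Estimate \eqref{e.wp} also shows that the solution depends Lipschitz
continuously on the basepoint. By (b), the mismatch $\Pi z_m^+(T)-z^*$
tends to zero geometrically as well.

For \eqref{e.toy}, we write $p_\infty=p(T)$. Then \eqref{e.rate} reads
\[
  \|p_m-p_\infty\|\le\theta^m\,\|p_0-p_\infty\|\,,
\]
and, for fixed $T$, the initial guess may be as large as $c/\eps$.
Theorem~\ref{t.conv} also supplies the solution whose existence is
assumed in \cite[Theorem~2]{GMO}. In our scaling, that result gives
$p_\infty=G_n(q^*)+O(\eps^{n+1})$ when $V\in C^{n+2}$,
$\rho\in C^{n+1}([0,1])$, and $\rho^{(k)}(0)=\rho^{(k)}(1)=0$ for
$1\le k\le n$.

\begin{remark}\label{r.sharp}
The form of \eqref{e.range} cannot be improved. On $\C^2$, take
$L(x,y)=(0,\ri y)$, $N(x,y)=(x,x)$, $\Pi(x,y)=(x+y,0)$, and $z^*=0$.
Fix a ramp $\rho\in C^2(\R)$, let $T\ge1$, and put
$S=T\int_0^1\rho$. Two integrations by parts show that, uniformly in
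$T$,
\[
  I=\int_0^T\re^{\ri(T-t)/\eps}\rho_T(t)\,\re^{-\int_t^T\rho_T}\,\d t
  =\ri\eps+O(\eps^2)\,.
\]
Every solution satisfies $x(T)=\re^Sx(0)$ and
$y(T)=\re^{\ri T/\eps}y(0)+I\,x(T)$. It follows that
\[
  y_{m+1}=I\,\bigl(\re^{S-\ri T/\eps}(1+I)-1\bigr)\,y_m\,.
\]
The multiplier is of size $\eps\,\re^S$. For small $\eps$, the scheme
diverges once $\re^S\ge2/\eps$.
\end{remark}

\section{The balance error}
\label{s.error}

We first keep the ramp fixed. A \emph{weight} is a nondecreasing
function $\omega\colon(0,\infty)\to(0,\infty)$ such that
$v\mapsto\omega(\re^v)$ is convex, $\omega(\lambda)/\lambda$ is
nonincreasing and tends to $0$, and
$\omega(\lambda)/\log\lambda\to\infty$ as $\lambda\to\infty$. Examples
are positive multiples of $\lambda^{1/\sigma}$ for $\sigma>1$, and of
$\lambda/\log^\beta\lambda$ for $\beta>0$. The latter is continued by
a constant for $\lambda\le\re^\beta$.

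\begin{theorem}[Fixed ramp]\label{t.fixed}
Fix $T>0$, a ramp $\rho$, and a weight $\omega$. The following
statements, each required for all $\gamma\in(0,1)$, are equivalent.
\begin{itemize}
\item[(i)] $\widehat{\rho'}(\lambda)=O(\re^{-\gamma\omega(|\lambda|)})$
as $|\lambda|\to\infty$.
\item[(ii)] For every system satisfying \textup{(H1)} and
\textup{(H2)}, $\cE=O(\re^{-\gamma\omega(T/\eps)})$ as $\eps\to0$.
\item[(iii)] For the model \eqref{e.toy} with any analytic potential
satisfying \textup{(H1)},
$\|p_\infty-G_{n_\eps}(q^*)\|=O(\re^{-\gamma\omega(T/\eps)})$ as
$\eps\to0$.
\end{itemize}
A ramp with these properties exists if and only if
\begin{equation}\label{e.ingham}
  \int_1^\infty\frac{\omega(\lambda)}{\lambda^2}\,\d\lambda<\infty\,.
\end{equation}
\end{theorem}

\begin{proof}
Since $\omega$ grows faster than the logarithm and is sublinear, (ii)
implies (iii) by \eqref{e.transfer}. By \eqref{e.linear}, (iii)
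implies (i).

Assume (i). Fix $\gamma<\gamma_1<1$, and put $\omega_1=\gamma_1\omega$
and $\vartheta=\gamma/\gamma_1$. The function
$\widehat{\rho'}(\lambda)\,\re^{\omega_1(|\lambda|)}$ is integrable.
By Fourier inversion, $\rho\in C^\infty(\R)$ and, for all $k\ge0$,
\[
  \|\rho^{(k+1)}\|_\infty\le C_\rho\,m_k\,,\qquad
  m_k=\sup_{\lambda\ge1}\lambda^k\re^{-\omega_1(\lambda)}\,.
\]
Let $\Lambda=T/\eps$ be large, and set
$\eta=\omega_1(\Lambda)/\Lambda$. Let $\nu$ be the right derivative of
$\omega_1(\re^v)$ at $v=\log\Lambda$, and let
$\ell=\lfloor\nu\rfloor$. As $\omega_1(\lambda)/\lambda$ is
nonincreasing, $\ell\le\omega_1(\Lambda)=o(1/\eps)$. By convexity,
\[
  \omega_1(\lambda)\ge\omega_1(\Lambda)+\nu\log(\lambda/\Lambda)
  \quad\text{for all }\lambda>0\,.
\]
This has two consequences. First,
$m_\ell\le\Lambda^{\ell+1}\re^{-\omega_1(\Lambda)}$. Second, for
$k\le\ell$, the supremum defining $m_k$ may be restricted to
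$\lambda\le\Lambda$. There, $\omega_1(\lambda)\ge\eta\lambda$, and so
$m_k\le k!\,\eta^{-k}$.

Choose $h=\vartheta\eta T$. The sum in \eqref{e.strip} is at most
$1+C_\rho\eta/(1-\vartheta)$. As $\eta\to0$, Corollary~\ref{c.main}
applies for small $\eps$. It gives
\[
  \cE\le C\,\Bigl(\re^{-\gamma\omega(\Lambda)}
  +(1-12K\eps)^{-\ell}\,\Lambda\,\re^{-\gamma_1\omega(\Lambda)}\Bigr)\,.
\]
Since $\ell\eps\to0$, this proves (ii).

For the last claim, we use Ingham's theorem \cite{Ingham}. Let $\chi$
be positive and decrease to $0$. The theorem states that a nonzero
continuous function $f$ with support in a given bounded interval and
$\widehat f(\lambda)=O(\re^{-|\lambda|\chi(|\lambda|)})$ exists if and
only if $\int_1^\infty\chi(\lambda)\,\d\lambda/\lambda<\infty$. Thus
(i) implies \eqref{e.ingham}. Conversely, under \eqref{e.ingham}, take
$f$ supported in $[0,1]$ with
$\widehat f(\lambda)=O(\re^{-2\omega(|\lambda|)})$, and let
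$\rho'=|f|^2/\|f\|_{L^2}^2$. Then
\[
  |\widehat{\rho'}(\lambda)|
  \le C\,\|\widehat f\|_{L^1}\sup_{|\lambda'|\ge|\lambda|/2}|\widehat f(\lambda')|
  \le C\re^{-2\omega(|\lambda|/2)}\le C\re^{-\omega(|\lambda|)}\,.
  \qedhere
\]
\end{proof}

In particular, for fixed $T$, there is a ramp with error
$O(\exp(-\eps^{-1}\log^{-\beta}(1/\eps)))$ whenever $\beta>1$. No
fixed ramp achieves $O(\exp(-c/(\eps\log(1/\eps))))$, even for
\eqref{e.toy} with a linear potential. For the ramps considered in
\cite{GMO,MMO}, we obtain the following.

\begin{corollary}\label{c.gevrey}
Consider \eqref{e.toy} with an analytic potential satisfying
\textup{(H1)}, and fix $T$.
\begin{itemize}
\item[(a)] If $\|\rho^{(k)}\|_\infty\le C\,k!^\sigma\beta^{-k}$ on $\R$
for all $k$, where $\sigma>1$, then
\[
  \|p_\infty-G_{n_\eps}(q^*)\|
  \le\exp\bigl(-(\sigma-o(1))\,(\beta T/\eps)^{1/\sigma}\bigr)\,.
\]
\item[(b)] If
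$\rho(\theta)=\re^{-1/\theta}/(\re^{-1/\theta}+\re^{-1/(1-\theta)})$
on $(0,1)$, then
\[
  \limsup_{\eps\to0}\sqrt{\eps/T}\,\log\|p_\infty-G_{n_\eps}(q^*)\|
  \le-\sqrt2\,,
\]
with equality for every nonconstant linear potential.
\end{itemize}
The same upper bounds hold for $\cE$ under \textup{(H1)} and
\textup{(H2)}.
\end{corollary}

\begin{proof}
In case (a), integration by parts gives
$|\widehat{\rho'}(\lambda)|\le C|\lambda|\,k!^\sigma(\beta|\lambda|)^{-k}$.
Take $k=\lfloor(\beta|\lambda|)^{1/\sigma}\rfloor$. By Stirling's
formula, (i) holds with
$\omega(\lambda)=\sigma(\beta\lambda)^{1/\sigma}$.

In case (b), $\rho$ is holomorphic near $(0,1)$ and in a small sector
$|\arg\theta|\le\pi/4$ at $0$. In this sector,
$|\rho'(\theta)|\le C|\theta|^{-2}\re^{-1/(\sqrt2|\theta|)}$. The same
holds at $1$, since $\rho(1-\theta)=1-\rho(\theta)$. For $\lambda>0$,
deform $[0,1]$ into a shallow trapezoidal path in the lower half plane
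which leaves both end points at angle $\pi/4$. The horizontal side
contributes $O(\re^{-c\lambda})$ to $\widehat{\rho'}(\lambda)$. Each
slanted side contributes at most
\[
  C\int_0^1\tau^{-2}\re^{-(\lambda\tau+1/\tau)/\sqrt2}\,\d\tau
  \le C\re^{-\gamma\sqrt{2\lambda}}
  \int_0^1\tau^{-2}\re^{-(1-\gamma)/(\sqrt2\tau)}\,\d\tau\,.
\]
So (i) holds with $\omega(\lambda)=\sqrt{2\lambda}$.

For equality, suppose that
$\widehat{\rho'}(\lambda)=O(\re^{-\gamma\sqrt{2|\lambda|}})$ with
$\gamma>1$. Then
$\re^{2\gamma\sqrt\xi}\int_0^1\re^{-\xi\theta}\rho'(\theta)\,\d\theta$
is bounded on the imaginary $\xi$-axis. By the Phragm\'en--Lindel\"of
principle, it is bounded for $\operatorname{Re}\xi\ge0$. But for real
$\xi>1$, the integral is at least
$\re^{-\sqrt\xi}\rho(\xi^{-1/2})\ge\re^{-2\sqrt\xi}$, a contradiction.
Now use \eqref{e.linear}.
\end{proof}

We now allow the ramp to depend on $\eps$. For $\ell\ge1$, put
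$H=\sum_{j=1}^{\ell+2}1/j$, and let $b_j$ be the uniform probability
density on $[0,1/(jH)]$. Define the ramp $\rho_{[\ell]}$ by
\[
  \rho_{[\ell]}'=b_1*\dots*b_{\ell+2}\,.
\]
It is monotone, piecewise polynomial, and of class $C^{\ell+1}(\R)$.
The measure $b_j'$ has total variation $2jH$. Placing one derivative
on each of the first factors, we find
\begin{equation}\label{e.spline}
  \|\rho_{[\ell]}^{(k)}\|_\infty\le(2H)^k\,k!\quad(k\le\ell)\,,\qquad
  \|\rho_{[\ell]}^{(\ell+1)}\|_{L^1}\le(2H)^\ell\,\ell!\,.
\end{equation}
As $\|\rho_{[\ell]}'\|_{L^1}=1$, the constant $C_0$ in
Theorem~\ref{t.conv} does not depend on $\ell$.

\begin{theorem}[Adapted ramp]\label{t.upper}
Assume \textup{(H1)}, \textup{(H2)}, and \eqref{e.range}. Let
$\Lambda=T/\eps$ exceed a suitable absolute constant, and take
$\rho=\rho_{[\ell]}$ with $\ell=\lfloor\Lambda/(16\log\Lambda)\rfloor$.
Then, with $C,c>0$ depending only on $K$ and $r$,
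\begin{equation}\label{e.upper}
  \cE\le C\re^{CT}\exp\Bigl(-\frac{c\,T}{\eps\log(T/\eps)}\Bigr)\,.
\end{equation}
Suppose, moreover, that $K$ and $r$ are independent of $T$, and let
$T=\kappa\log(1/\eps)$ with fixed $0<\kappa\le1/(2C_0)$. Then, for
small $\eps$, nudging converges with $\theta\le C_0\sqrt\eps$, and
$\cE=O(\re^{-c'/\eps})$ for some $c'>0$. For the model \eqref{e.toy},
\[
  \lim_{m\to\infty}\|p_m-G_{n_\eps}(q^*)\|=O(\re^{-c'/\eps})\,.
\]
\end{theorem}

\begin{proof}
For large $\Lambda$, we have $H\le1+\log(\ell+2)\le\log\Lambda$. Also
$T\le\log\Lambda$. This is clear for $T\le1$, and for $T\ge1$ it
follows from \eqref{e.range}, which implies $T\le\log(1/\eps)$. Hence,
$h=h_0T/\log\Lambda\le h_0$ and $2Hh/T\le\frac1{20}$. By
\eqref{e.spline}, condition \eqref{e.strip} holds. Since
$\mu T\ge\Lambda/2$,
\[
  (\mu T)^{-\ell}\,\|\rho^{(\ell+1)}\|_{L^1}
  \le(4H\ell/\Lambda)^\ell\le4^{-\ell}\,.
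\]
So \eqref{e.master} gives \eqref{e.upper}. If $T=\kappa\log(1/\eps)$
and $\eps$ is small, then $\Lambda/\log\Lambda\ge\kappa/(2\eps)$,
while $\re^{CT}$ is a power of $1/\eps$. The remaining claims follow
from Theorem~\ref{t.conv} and \eqref{e.transfer}.
\end{proof}

The logarithm in \eqref{e.upper} cannot be removed by any choice of
ramp. To see this, we adapt the forced oscillator discussed in
\cite{MacKay,MMO}, ramping its slow drift as well. On $\C^2$, let
\begin{equation}\label{e.family}
  L(x,y)=(0,\ri\nu y)\,,\qquad N(x,y)=(1,\re^{-2k}\re^{\ri kx})\,,\qquad
  \Pi=P\,,\qquad z^*=0\,,
\end{equation}
where $\nu\in\R$, $|\nu|\ge1$, and $k\ge1$ is an integer. All of these
systems satisfy (H1) and (H2) for every $T$, with $K=2$ and $r=1$.

\begin{theorem}[Lower bound]\label{t.lower}
There are absolute constants $C,\kappa_1,\eps_1>0$ with the following
property. For every $\eps\le\eps_1$, every
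$T\le\kappa_1\log(1/\eps)$, and every ramp $\rho$, one of the systems
\eqref{e.family} has
\[
  \cE\ge\exp\Bigl(-\frac{C\,(1+T)}{\eps\log(1/\eps)}\Bigr)\,.
\]
\end{theorem}

\begin{proof}
Put $\Omega=1/\eps$. Let $n$ be the power of two with
\[
  1\le\frac{n\log\Omega}{4\,(T+\pi)\,\Omega}<2\,.
\]
If $\kappa_1$ and $\eps_1$ are small, then $n\le\Omega/5000$ and
$\log(3n/4)\ge\frac12\log\Omega$. In particular,
\begin{equation}\label{e.nlogn}
  n\log(3n/4)\ge2\,(T+\pi)\,\Omega\,.
\end{equation}

Step 1: Express the error as a Fourier transform. The slow component
of the solution to \eqref{e.bvp} is $x(t)=-\int_t^T\rho_T$, which we
regard as a function on $\R$. For $1\le k\le n$ and
$\lambda=\nu/\eps$, so that $|\lambda|\ge\Omega$, set
\[
  D_k(\lambda)=\int_0^T\re^{\ri\lambda(T-t)}\rho_T(t)\,\re^{\ri kx(t)}\,\d t
  +\frac1{\ri(\lambda-k)}\,.
\]
The first term is $\re^{2k}y(T)$. Solving \eqref{e.zeta} explicitly,
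with $h_0=1/80$, gives
$\re^{2k}G(0)=\ri\,(1-\re^{-|\lambda-k|h_0})/(\lambda-k)$. Hence,
\[
  \cE\ge\re^{-2k}\,|D_k(\lambda)|-\re^{-\Omega/160}\,.
\]
If $|D_k(\lambda)|>\re^{-12n}$ for some such $k$ and $\lambda$, then
$\cE\ge\frac12\re^{-14n}$, and we are done. So suppose that
$|D_k(\lambda)|\le\re^{-12n}$ for all of them.

Let $f_k(t)=\re^{\ri kx(t)}$. Its derivative is $\ri k\rho_Tf_k$,
which vanishes for $t\le0$ and equals $\ri k\re^{\ri k(t-T)}$ for
$t\ge T$. Thus, on $|\lambda|>k$, the distribution $\widehat{f_k}$
coincides with the function
$k\lambda^{-1}\re^{-\ri\lambda T}D_k(\lambda)$.

Step 2: Approximate by band-limited functions. By Plancherel's theorem,
$\int_{|\lambda|\ge\Omega}|D_k|^2\le C(1+T)\le C\Omega$. H\"older's
inequality then gives
\[
  \int_{|\lambda|\ge\Omega}|\widehat{f_k}|
  \le k\,\re^{-4n}\Bigl(\int_{|\lambda|\ge\Omega}|D_k|^2\Bigr)^{1/3}
  \Bigl(\int_{|\lambda|\ge\Omega}|\lambda|^{-3/2}\Bigr)^{2/3}
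  \le Cn\,\re^{-4n}\le\re^{-3n}\,.
\]
Removing these frequencies from $f_k$, we obtain a function $F_k$ with
spectrum in $[-\Omega,\Omega]$ and $|F_k-f_k|\le\re^{-3n}$ on $\R$.

Step 3: Bound $F_1$ on a strip. A bounded function $F$ with spectrum
in $[-\Omega',\Omega']$ is entire and satisfies
$|F(t+\ri s)|\le\re^{\Omega'|s|}\sup_\R|F|$. Let $M_k$ be the supremum
of $|F_k|$ on the strip $|s|\le h\equiv n/\Omega$. Then
$M_n\le2\re^n$. For $2k\le n$, the identity $f_k^2=f_{2k}$ shows that
$|F_k^2-F_{2k}|\le4\re^{-3n}$ on $\R$. This difference has spectrum in
$[-2\Omega,2\Omega]$, so it is at most $4\re^{-n}\le1$ on the strip.
Therefore, $M_k^2\le M_{2k}+1$. The numbers
$\beta_k=\frac12\max(M_k,1)$ thus satisfy $\beta_k^2\le\beta_{2k}$. As
$n$ is a power of two, $\beta_1\le\beta_n^{1/n}\le\re$, that is,
$M_1\le2\re$.

Step 4: Propagate smallness. The function $\phi=(F_1-f_1(0))/7$ is
bounded by $1$ on the strip and by $\re^{-3n}$ on $(-\infty,0]$. Since
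$x(0)\le0$ and $x(T+\pi)=\pi$, there is $t_1\in(0,T+\pi]$ with
$x(t_1)=x(0)+\pi$. At this point, $|\phi(t_1)|\ge\frac17$.

The map $t\mapsto(\re^{\pi t/h}-1)^{1/2}$ sends the strip, slit along
$(-\infty,0]$, conformally onto the right half plane. The two sides of
the slit go to the segment $[-\ri,\ri]$. So the harmonic measure of
the slit at $t_1$ is at least
\[
  \tfrac2\pi\arctan\re^{-\pi t_1/(2h)}\ge\tfrac12\,\re^{-\pi t_1/(2h)}\,.
\]
By the two-constants theorem,
$\frac32\,n\,\re^{-\pi t_1/(2h)}\le\log7<2$. Therefore,
$n\log(3n/4)<\frac\pi2(T+\pi)\,\Omega$, which contradicts
\eqref{e.nlogn}.
\end{proof}

\section{Discussion}

Consider the class of systems satisfying (H1) and (H2), say with $K=2$
and $r=1$, and ramp times between $1$ and a small multiple of
$\log(1/\eps)$. Theorems~\ref{t.upper} and~\ref{t.lower} show that the
logarithm of the best worst-case error is comparable to
$-T/(\eps\log(1/\eps))$. Accuracy $\exp(-c/\eps)$ therefore requires
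ramp times of order $\log(1/\eps)$. By Theorem~\ref{t.conv} and
Remark~\ref{r.sharp}, this is also the largest order for which nudging
converges in general.

The termination residual in \cite{MMO} arises where the difference of
the remainders along the backward and forward trajectories is bounded
by the sum of their norms. Our argument compares two cycles directly.
It shows that convergence does not depend on the existence of an exact
slow manifold. Of course, if each cycle is computed with an error of
at most $\eta$, and the iterates stay in the region of contraction,
then they are only guaranteed to approach the solution to within
$2\eta$.

The conjecture of \cite{MMO} on more general systems is confirmed here
for semilinear equations with a constant fast operator. We do not
treat fast operators that depend on the state, nonlinear basepoint
coordinates, or nonlinearities that lose derivatives. In particular,
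our results do not explain the stagnation observed for the shallow
water equations in \cite{MO,MMO}.

Two questions on accuracy remain. The constants in
Theorems~\ref{t.upper} and~\ref{t.lower} do not match. Further, the
proof of Theorem~\ref{t.lower} uses the freedom to vary the fast
frequency. For the model \eqref{e.toy} itself, our lower bounds
concern ramps that are independent of $\eps$. We do not know whether a
ramp tuned to its single frequency $1/\eps$ can beat \eqref{e.upper}
at fixed $T$.

\section*{Appendix}

We compare the manifold \eqref{e.G} with the series \eqref{e.Gn}. The
factorial bound on the coefficients is standard; we include its short
proof by Nagumo's form of the Cauchy estimate.

\begin{lemma}\label{l.series}
Consider \eqref{e.toy} under \textup{(H1)} and \textup{(H2)}. There
are constants $C$ and $C_1$, depending only on $K$ and $r$, such that,
for small $\eps$ and $1\le n\le1/(C_1\eps)$, the admissible solution
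to \eqref{e.bvp} satisfies
\[
  \|p(T)-G_n(q^*)\|
  \le C\,\bigl(\cE/\eps+\eps\,(C_1n\eps)^n+\re^{-h_0/\eps}\bigr)\,.
\]
In particular, \eqref{e.transfer} holds with
$n_\eps=\lfloor1/(\re\,C_1\eps)\rfloor$.
\end{lemma}

\begin{proof}
On the complex ball $B(q^*,r)$, the map $\nabla V$ is holomorphic and
bounded by $K$. Let $\delta(q)=r-\|q-q^*\|$. If
$\|g\|\le M\delta^{-i}$ on this ball, the Cauchy estimate with radius
$\delta/(i+1)$ gives $\|Dg\|\le\re\,(i+1)\,M\delta^{-i-1}$. Since
$\sum_{i+j=k-1}(i+1)!\,j!\le2\,k!$, induction in \eqref{e.Gn} yields
\[
  \|g_k\|\le K\,(2\re K)^k\,k!\,\delta^{-k}\,.
\]
On $B(q^*,3r/4)$, therefore, $\|g_k\|$ and $\|Dg_k\|$ are at most
$C_2^{k+1}k!$ for some $C_2$. Take $C_1=2C_2$. Then $G_n$ and $DG_n$
are bounded by $C_1$ on this ball. The residual
\[
  R_n=\eps^{-1}(JG_n-\nabla V)-DG_n\,G_n
  =-\sum_{\substack{i+j\ge n\\ i,j\le n}}\eps^{i+j}Dg_i\,g_j
\]
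satisfies
$\|R_n\|\le C_2^2\sum_{k\ge n}(k+1)(C_2n\eps)^k\le C\,(C_1n\eps)^n$.

Let $(\tilde q(s),\tilde p(s))$ denote $\zeta[Pz(T),1,h_0](s)$ in the
original variables. Since $\|\zeta-z^*\|\le r/2$ and
$\|Q\zeta\|\le2K\eps$, we have $\tilde q\in B(q^*,3r/4)$ and
$\|\tilde p\|\le2K$. The bounded function $w=\tilde p-G_n(\tilde q)$
solves
\[
  w'=\ri\,\bigl(\eps^{-1}J-DG_n(\tilde q)\bigr)\,w+\ri\,R_n(\tilde q)\,.
\]
Lemma~\ref{l.dich}, applied on $\C^{2d}$ with $L=J$, $P=0$, and
$b=C_1$, gives
\[
  \|w(0)\|\le C\,\bigl(\re^{-h_0/\eps}+\eps\,(C_1n\eps)^n\bigr)\,.
\]
Finally, $\|\tilde q(0)-q^*\|=\cE$ and
$\|\tilde p(0)-p(T)\|=\cE/\eps$. The claim follows from the bound on
$DG_n$.
\end{proof}

\end{document}
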